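# The sharp threshold for recovering the homology of a level set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to recover the homology of a level set of a density or regression function. For functions that vary on a spatial scale $r$ near the level, the minimax error probability drops from one to zero at $nr^dI=\log r^{-d}$, where $I$ is an explicit Chernoff information. We also find the error exponent above this threshold. The results cover every dimension, homological degree and coefficient field. For Hölder functions they give the exact minimax constant, which is strictly better than the one obtainable from sup-norm stability. The main tool is a sharp volume inequality for sets that cross each other homologically.

## 1. Introduction

Let $f:\mathbb R^d\to\mathbb R$ be a density or a regression function, and let $D_L=\{f\ge L\}$. The components of $D_L$ are the clusters at level $L$, and its higher homology describes their holes. We want to recover this homology exactly from $n$ independent observations.

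Bobrowski, Mukherjee and Taylor [4] showed that this can be done by estimating two nested level sets and taking the image of the induced map in homology. Their Theorem 3.3 concerns a tame, bounded function with no homological critical value near $L$, whose nearby level sets have disjoint boundaries. With bandwidth $r$ and for large $n$, their estimator fails with probability at most $6n\exp(-C^\star nr^d)$. It is therefore consistent when $nr^d\ge D\log n$ for a large enough $D$.

A second approach estimates $f$ uniformly and applies the stability theorem [7]; see [6, 9]. The exact minimax constant for uniform estimation of Hölder functions is known [15, 16], and Bubenik, Carlsson, Kim and Luo [6] used it to bound the error in the persistence diagram. Henneuse [13, 14] proved that the resulting rate is optimal and extended it to piecewise Hölder functions. His upper and lower bounds match up to unspecified constants. Lower bounds for the related problem of manifold homology appear in [2]. To our knowledge, no exact threshold or error exponent was known for the homology of a level set.

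This paper finds both. Theorem 3.2 bounds the error probability by
$$C\,r^{-d}\exp\big(-(1-\eta)\,nr^dI_k^*\big)$$
for every $n$, without assuming that $f$ is tame or bounded. Theorem 3.3 shows that the constant $I_k^*$ and the factor $r^{-d}$ are both optimal to first order in the exponent. Corollary 3.4 gives the exact constant for Hölder functions. To count the clusters of a Lipschitz function, for example, uniform estimation requires $2^d/d$ times as many observations as are necessary.

The gain has a geometric source. Uniform estimation must distinguish two functions that differ at a single point. To change the homology, a ridge of one function must cross a valley of the other, and this forces them to differ on a larger set. Theorem 2.3 shows that the cheapest crossing is that of two complementary coordinate subspaces.

Several ingredients are borrowed. Reading homology from the image of an inclusion comes from [4, 7]. Optimizing a functional over all candidates that the data do not refute is in the spirit of Donoho [8], and the tests are of the kind used by Birgé [3]. The lower bound uses many independent sites, as in [15], and a tilting argument from [17]. A threshold of the same form governs exact recovery in block models [1].

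Section 2 contains the topological definitions and the volume inequality. Section 3 states the statistical results, and Section 4 constructs the estimator. Section 5 lists what remains open. All proofs are in the Appendix.

## 2. Topological preliminaries

Throughout, $|x|$ is the **maximum norm**. We write $d_A$ for the distance to a set $A$, and $A^s=A+[-s,s]^d$. Homology is singular, with coefficients in a fixed field. We write $\beta_k(A)=\dim H_k(A)$. For $A\subset B$, the rank of $H_k(A)\to H_k(B)$ is denoted $\beta_k(A\to B)$.

### 2.1. Persistent levels

Every function satisfies $\beta_k(D_{L+\varepsilon}\to D_{L-\varepsilon})\le\beta_k(D_L)$.

**Definition 2.1.** The level $L$ is *$\varepsilon$-persistent* if equality holds for every $k$.

In terms of barcodes, every bar containing $L$ must contain $[L-\varepsilon,L+\varepsilon]$. This holds when the interval contains no homological critical value. It is weaker, because bars that avoid $L$ are unrestricted. It is essentially the property used in the algebraic lemma of [4].

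### 2.2. Crossings

**Definition 2.2.** Let $P,B\subset\mathbb R^d$, $0\le j\le d$ and $\rho>0$. We say that $P$ *crosses $B$ in degree $j$ at range $\rho$* if the map induced by inclusion,
$$H_j(P,\,P\setminus B^\rho)\longrightarrow H_j(P^\rho,\,P^\rho\setminus B),$$
is not zero.

Thus $P$ carries a $j$-chain whose boundary is far from $B$ and which cannot be pushed off $B$ inside $P^\rho$.

**Theorem 2.3.** *Suppose $P$ crosses $B$ in degree $j$ at range $\rho$, and let $\delta>0$. Then there is a compact connected set $A\subset P\cap B^{\rho+\delta}$ such that*
$$\operatorname{vol}\{d_A\le s,\ d_B\le t\}\ \ge\ (2s)^{d-j}(2t)^j\qquad\text{for all }0<s,t<\rho .$$

The bound is attained by $P=\mathbb R^j\times\{0\}$ and $B=\{0\}\times\mathbb R^{d-j}$. The theorem is related to the Gehring link problem [5] and to waist inequalities [11]. Its proof combines a Federer–Fleming deformation onto a translated grid [10, 12] with an induction on the dimension modelled on that for the Prékopa–Leindler inequality.

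## 3. Statistical model and main results

Fix $L$ and $\varepsilon_0>0$, and let $0<\varepsilon\le\varepsilon_0$. We consider two models.

* **(D) Density estimation.** The $X_i$ are i.i.d. with density $f$, and $\varepsilon_0<L$.
* **(R) Regression.** The pairs $(X_i,Y_i)$ are i.i.d., and $\mathbb E[e^{t(Y-f(X))}\mid X]\le e^{\sigma^2t^2/2}$ for all $t$, where $\sigma\ge\varepsilon_0$. The density of $X$ is at least $p_{\min}>0$ on a known set $\Omega\supset D_{L-\varepsilon}$ with nonempty interior.

Constants may depend on $d,L,\varepsilon_0,\sigma,p_{\min},\Omega$, on a slack parameter $\eta$, and on the profile $\omega$ defined next. They never depend on $n$, $r$, $\varepsilon$ or $f$.

A *profile* is a nondecreasing function $\omega:[0,1)\to[0,1)$ that is continuous at $0$, positive on $(0,1)$, and satisfies $\omega(0)+\omega(s)<1$ for all $s<1$. We set $\omega=1$ on $[1,\infty)$.

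**Definition 3.1.** A measurable function $f$ is *$(\omega,r)$-regular* if, for $\ell\in\{L-\varepsilon,L\}$ and $0\le s<1$,
$$f\ge \ell+\varepsilon-\varepsilon\omega(s)\ \text{ on }(D_{\ell+\varepsilon})^{sr},\qquad f\le \ell+\varepsilon\omega(s)\ \text{ on }(D_\ell^{\,c})^{sr}.$$

Such a function may be discontinuous and unbounded. The definition implies
$$(D_{\ell+\varepsilon})^{sr}\subset D_\ell\qquad(s<1).\tag{3.1}$$
Since $D_L$ has finite volume, (3.1) shows that $D_{L+\varepsilon}$ is bounded and that a finite union of cubes lies between $D_{L+\varepsilon}$ and $D_L$. Hence $\beta_k(D_{L+\varepsilon}\to D_{L-\varepsilon})$ is finite, and it vanishes for $k\ge d$. From now on $0\le k\le d-1$.

For $\lambda\in[0,1]$, let $\phi_\lambda(u,v)=0$ if $u\le v$. For $u>v$, let
$$\phi_\lambda(u,v)=\begin{cases}\lambda u+(1-\lambda)v-u^\lambda v^{1-\lambda}&\text{in (D)},\\[2pt] p_{\min}\big(1-e^{-(u-v)^2/8\sigma^2}\big)&\text{in (R)}.\end{cases}$$
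Put $\operatorname{Ch}(F,G)=\max_\lambda\int\phi_\lambda(F(x),G(x))\,dx$. Writing $x=(x',x'')\in\mathbb R^j\times\mathbb R^{d-j}$, the information in a flat crossing is
$$I_j(\ell)=\operatorname{Ch}\big(\ell+\varepsilon-\varepsilon\omega(|x''|),\ \ell+\varepsilon\omega(|x'|)\big).$$
The norm on $\mathbb R^0$ is zero. The critical constant in degree $k$ is
$$I_k^*=\min\{I_k(L),\ I_{k+1}(L-\varepsilon)\}.\tag{3.2}$$
The first term is the cost of cutting a $k$-cycle, and the second is the cost of filling it.

**Theorem 3.2.** *For every $\eta\in(0,1)$ there is a constant $C$ such that, for all $n$, $r$, $\varepsilon$ and every $(\omega,r)$-regular $f$, the estimator $\hat\beta_k$ of Section 4 satisfies*
$$\mathbb P\Big(\beta_k(D_{L+\varepsilon}\to D_{L-\varepsilon})\le\hat\beta_k\le\beta_k(D_L)\Big)\ \ge\ 1-C\,r^{-d}e^{-(1-\eta)nr^dI_k^*}.$$
*In particular, if $L$ is $\varepsilon$-persistent, then $\hat\beta_k=\beta_k(D_L)$ with at least this probability.*

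For the converse, let
$$\mathcal R_k=\inf_{\hat\beta}\ \sup\ \mathbb P\big(\hat\beta\ne\beta_k(D_L)\big).$$
The infimum is over all estimators. The supremum is over all distributions in the model for which $f$ is $(\omega,r)$-regular and $L$ is $\varepsilon$-persistent.

**Theorem 3.3.** *Assume that $\omega(0)=0$, or that the minimum in (3.2) is attained by a term $I_j$ with $0<j<d$. Fix $\delta>0$ and let $r\to0$, with $n$ and $\varepsilon$ varying arbitrarily.*

1. *If $nr^dI_k^*\le(1-\delta)\log r^{-d}$, then $\mathcal R_k\to1$.*
2. *If $nr^dI_k^*\ge(1+\delta)\log r^{-d}$, then $-\log\mathcal R_k\sim nr^dI_k^*-\log r^{-d}$.*

### 3.1. Functions with separated level sets

Let $\varepsilon'$ be the parameter of [4, Theorem 3.3], and put $\varepsilon=2\varepsilon'$. The hypotheses there make $L$ an $\varepsilon$-persistent level. They also require four pairs of nested, bounded level sets to have disjoint boundaries, and these boundaries are then a positive distance apart. This gives $(\omega,r)$-regularity for the constant profile $\omega\equiv1/4$ and all small $r$. So Theorem 3.2 covers that setting, except that in (R) we take the set $\Omega$ to be known.

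For densities, taking $\lambda=1/2$ gives
$$I_k^*\ \ge\ \frac{2^d\,\varepsilon'^2}{8(L+\varepsilon')},\qquad\text{whereas in [4]}\qquad C^\star=\frac{C_K\,\varepsilon'^2}{12\sup f+2\varepsilon'}\quad\text{with }C_K<1 .$$
For a constant profile the first term in (3.2) is minimal, so Theorem 3.3 applies in every degree $k\ge1$. Section 4.2 shows that a box-kernel estimator attains $I_k^*$ in this case.

### 3.2. An application to Hölder functions

Fix $0<\alpha\le1$ and $\Lambda>0$, and consider the functions satisfying $|f(x)-f(y)|\le\Lambda|x-y|^\alpha$. In (D), assume $\int(L-\Lambda|x|^\alpha)_+\,dx<1$; otherwise no density in the class exceeds $L$. Let $v=L$ in (D) and $v=\sigma^2/p_{\min}$ in (R). Define
$$E_j=\frac{2^{d+1}\,\Gamma(1+\frac j\alpha)\,\Gamma(1+\frac{d-j}\alpha)}{\Gamma(3+\frac d\alpha)},\qquad \varepsilon_n^*=\left(\frac{8\,v\,d\,\Lambda^{d/\alpha}}{(2\alpha+d)\min\{E_k,E_{k+1}\}}\cdot\frac{\log n}{n}\right)^{\frac{\alpha}{2\alpha+d}}.$$

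**Corollary 3.4.** *Fix $a>0$ and let $\varepsilon=a\varepsilon_n^*$. Over the Hölder functions for which $L$ is $\varepsilon$-persistent, the minimax probability of failing to recover $\beta_k(D_L)$ tends to $0$ if $a>1$, and to $1$ if $a<1$.*

An $\varepsilon$-persistent level is also persistent for every smaller $\varepsilon$. The estimator tuned to $a\varepsilon_n^*$ therefore needs no knowledge of the true lengths of the bars.

**Remark.** The stability theorem guarantees recovery once $f$ is known uniformly to within $\varepsilon/2$. Run the proof of Theorem 3.3 with the two bumps $\pm(\varepsilon/2-\Lambda|x|^\alpha)_+$. It shows that this accuracy is unattainable below the threshold in which $\min\{E_k,E_{k+1}\}$ is replaced by $2^{-d/\alpha}E_0$. For $d=1$ this is the constant of [15]. Every $E_j$ is strictly larger than $2^{-d/\alpha}E_0$. For $\alpha=1$ the ratio is $2^d/\binom dj$, which gives the factor $2^d/d$ for clusters.

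## 4. Constructing the estimator

The construction uses constants $\rho\in(1/2,1)$, $\gamma>0$ and $K$. They are chosen in Lemma A.3 according to $\eta$.

### 4.1. Local tests and credible sets

Partition $\mathbb R^d$ into cubical cells centred at the points of $\gamma r\mathbb Z^d$, and let $[x]$ be the centre of the cell containing $x$. A *pattern* is a pair $(\mathsf A,\mathsf B)$ of nonempty sets of lattice points whose union has diameter at most $Kr$. For $\ell\in\{L-\varepsilon,L\}$, it defines the step functions
$$F(x)=\ell+\varepsilon-\varepsilon\,\omega\Big(\frac{d_{\mathsf A}([x])}r+2\gamma\Big),\qquad G(x)=\ell+\varepsilon\,\omega\Big(\frac{d_{\mathsf B}([x])}r+2\gamma\Big),$$
and the window $W=\{F>G\}$. On $W$, both arguments of $\omega$ are less than $1$. So if $f$ is regular,
$$\mathsf A\subset (D_{\ell+\varepsilon})^{\gamma r}\ \Rightarrow\ f\ge F\text{ on }W,\qquad \mathsf B\subset (D_\ell^{\,c})^{\gamma r}\ \Rightarrow\ f\le G\text{ on }W.\tag{4.1}$$

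The pattern is *informative at level $\ell$* if $\operatorname{Ch}(F,G)\ge(1-\eta)r^dI_k^*$ and, in (R), $W\subset\Omega$. Its test statistic is
$$T=\begin{cases}\displaystyle\sum_{X_i\in W}\log\frac{F(X_i)}{G(X_i)}-n\int_W(F-G)&\text{in (D)},\\[12pt] \displaystyle\sum_{X_i\in W}\big(F(X_i)-G(X_i)\big)\Big(Y_i-\frac{F(X_i)+G(X_i)}2\Big)&\text{in (R)}.\end{cases}$$

The tests decide which sets the data allow.

* A set $P$ is *credibly high* if $T>0$ for every informative pattern at level $L$ with $\mathsf A\subset P^{\gamma r}$.
* A set $N$ is *credibly low* if $T\le0$ for every informative pattern at level $L-\varepsilon$ with $\mathsf B\subset N^{\gamma r}$. In (R) we also require $N\supset\Omega^c$.

The estimator is
$$\hat\beta_k=\sup\big\{\beta_k(P\to N^c):\ P\text{ credibly high},\ N\text{ credibly low},\ P^{\rho r}\cap N^{\rho r}=\varnothing\big\},$$
with $\sup\varnothing=0$. It depends on the data only through the finite set of informative patterns with $T>0$, so it is measurable.

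### 4.2. Constant profiles

If $\omega$ is constant, no search is needed. For small $\gamma$, the patterns $\mathsf A=\mathsf B=\{x\}$ are informative, provided that $W\subset\Omega$ in (R). Their tests compare a box-kernel estimate of $f(x)$ with a fixed threshold.

Let $\hat D_\ell$ be the union of the closed cells whose centres give an informative pattern with $T>0$ at level $\ell$. On the event of Lemma A.4, (4.1) gives
$$D_{L+\varepsilon}\subset\hat D_L\subset D_L\subset\hat D_{L-\varepsilon}\subset D_{L-\varepsilon}.$$
Hence $\beta_k(\hat D_L\to\hat D_{L-\varepsilon})$ also satisfies Theorem 3.2. This is an estimator of the type introduced in [4], and it is computed by linear algebra on two cubical complexes.

## 5. Conclusion

The difficulty of recovering $H_k(D_L)$ is governed by one local testing problem, that of a flat saddle. Three questions remain open.

First, our constants are exact for the maximum norm and for $\alpha\le1$. Euclidean Hölder functions are covered by the upper bound after a change of $\Lambda$, but the exact constant would require a Euclidean version of Theorem 2.3. We expect such a version to hold, with a product of two balls in place of the box, but have not proved it.

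Second, the lower bound is for persistent levels. On the smaller class with no critical value anywhere in $[L-\varepsilon,L+\varepsilon]$, the upper bound still holds but the optimal constant may differ.

Third, for nonconstant profiles we do not know whether the threshold can be reached in polynomial time.

## Appendix: Proofs

### A.1. Some definitions and lemmas

A *grid of mesh $p$* consists of the hyperplanes $x_l\in\theta_l+p\mathbb Z$, $1\le l\le d$, for some $\theta\in\mathbb R^d$. Its *$(d-i)$-skeleton* is the set of points with at least $i$ coordinates on the grid. The *dual grid* is obtained by adding $p/2$ to each $\theta_l$.

**Lemma A.1.** *If a compact set $E$ meets the $(d-i)$-skeleton of every grid of mesh $p$, then $\operatorname{vol}(E^s)\ge(2s)^{d-i}(2s+p)^i$ for every $s>0$.*

**Lemma A.2.** *Let $P,N,D\subset\mathbb R^d$ with $P^\rho\cap N^\rho=\varnothing$. Suppose that, at range $\rho$, the set $P$ does not cross $D^c$ in degree $k$, and $D$ does not cross $N$ in degree $k+1$. Then $\beta_k(P\to N^c)\le\beta_k(D)$.*

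The next lemma turns a crossing into a statistical test.

**Lemma A.3.** *The constants $\rho,\gamma,K$ can be chosen so that the following holds for all $j$ and both values of $\ell$. If $P$ crosses $B$ in degree $j$ at range $\rho r$, there is a pattern with $\mathsf A\subset P^{\gamma r}$, $\mathsf B\subset B^{\gamma r}$ and $\operatorname{Ch}(F,G)\ge(1-\eta)r^dI_j(\ell)$.*

**Lemma A.4.** *With probability at least $1-Cr^{-d}e^{-(1-\eta)nr^dI_k^*}$, every informative pattern satisfies both of the following: if $f\ge F$ on $W$ then $T>0$, and if $f\le G$ on $W$ then $T\le0$.*

The last two lemmas serve the lower bound. For functions $f_0,f_1$, let
$$\Psi(\lambda)=\begin{cases}\int\big[\lambda f_1+(1-\lambda)f_0-f_1^\lambda f_0^{1-\lambda}\big]&\text{in (D)},\\[2pt] p_{\min}\int\big[1-e^{-\lambda(1-\lambda)(f_1-f_0)^2/2\sigma^2}\big]&\text{in (R)}.\end{cases}$$
Put $c_0=\min\{1,(L-\varepsilon_0)/2\varepsilon_0\}$ in (D), and $c_0=1$ in (R). In (D) this ensures $L-\varepsilon(1+c_0)\ge(L-\varepsilon_0)/2$.

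**Lemma A.5.** *Let $(j,\ell)$ be $(k,L)$ or $(k+1,L-\varepsilon)$, and assume $\omega(0)=0$ or $0<j<d$. For every $\eta>0$ there are functions $u_0,u_1:\mathbb R^d\to[-1-c_0,1]$, independent of $\varepsilon$ and equal to $-1-c_0$ outside a bounded set, with the following properties. Here $f_i=L+\varepsilon u_i$.*

1. *Each $f_i$ is $(\omega,1)$-regular, and $L$ is $\varepsilon$-persistent for it.*
2. *$\beta_k(\{f_1\ge L\})=\beta_k(\{f_0\ge L\})+1$.*
3. *$\int(u_1-u_0)=0$ and $\max_\lambda\Psi(\lambda)\le(1+\eta)I_j(\ell)$.*
4. *If $\omega(s)=s^\alpha$, then $u_0$ and $u_1$ are $\alpha$-Hölder with constant $1$.*

**Lemma A.6.** *Let $(\xi_i,Z_i)$, $i\le M$, be independent pairs in which $\xi_i$ is a fair bit and $Z_i$ has conditional law $\mathbb P_{\xi_i}$. Let $m=\int\min(d\mathbb P_0,d\mathbb P_1)$. Every guess of $\sum\xi_i$ based on $Z_1,\dots,Z_M$ is correct with probability at most $J(Mm/4)$, where*
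$$J(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-y(1-\cos t)}\,dt .$$

Note that $J(y)\to0$ as $y\to\infty$, and that $1-J(y)\ge c\min(1,y)$ for an absolute constant $c>0$.

### A.2. Proving the theorems

**Proof of Theorem 2.3.** There is a $j$-chain $c$ in $P$ whose boundary avoids $B^\rho$ and whose class in $\mathcal H=H_j(P^\rho,P^\rho\setminus B)$ is nonzero. Subdivide it into simplices of diameter less than $\delta$, and discard those that miss $B^\rho$. Group the remaining simplices by the connected components of their union.

Faces from different groups cannot cancel, so the boundary of each group avoids $B^\rho$. Some group is nonzero in $\mathcal H$. Call it $c$ again, and let $A$ be the union of its simplices. Then $A$ is compact, connected and contained in $P\cap B^{\rho+\delta}$.

It suffices to treat $s\ne t$, since the case $s=t$ follows by letting $s\uparrow t$. Put $h=|s-t|<\rho$. A homotopy that moves points by at most a fixed distance smaller than $\rho$ keeps $c$ in $P^\rho$ and keeps $\partial c$ away from $\overline B$. It therefore preserves the class of $c$.

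Given a grid of mesh $2h$ and a small $\tau>0$, define a continuous map $\chi$ one coordinate at a time. It fixes the grid values. It sends each interval between consecutive grid values, shortened by $\tau$ at both ends, to its midpoint. It is linear on the remaining pieces. The map $\chi$ moves points by at most $h$. If at most $i$ coordinates of $x$ are within $\tau$ of the grid, then $\chi(x)$ lies in the $i$-skeleton of the dual grid.

*Case $s<t$.* We claim that $E=\{x\in A:d_B(x)\le h\}$ meets the $(d-j)$-skeleton of every grid of mesh $2h$. Suppose it misses one. For small $\tau$, every point of $E^\tau$ then has at most $j-1$ coordinates within $\tau$ of that grid.

After subdivision, write $c=c_1+c_2$, with $c_1$ in $E^\tau$ and $c_2$ in $A\setminus E$. The chain $\chi c_2$ misses $\overline B$. The chain $\chi c_1$ lies in the dual $(j-1)$-skeleton, and its boundary misses $\overline B$.

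Triangulate that skeleton finely. Let $X$ and $X_0$ be the subcomplexes generated by the simplices that meet $\chi c_1$ and its boundary, respectively. Then $X\subset P^\rho$ and $X_0\cap B=\varnothing$. Also $H_j(X,X_0)=0$, because $\dim X<j$. So $c$ vanishes in $\mathcal H$, a contradiction.

Lemma A.1 now gives $\operatorname{vol}(E^s)\ge(2s)^{d-j}(2t)^j$, and $E^s\subset\{d_A\le s,\,d_B\le t\}$.

*Case $s>t$.* We claim that $E=\overline B\cap A^h$ meets the $j$-skeleton of every grid of mesh $2h$. Suppose it misses such a skeleton $\Sigma$. By compactness, $\overline B\cap A^{h+\tau_0}\cap\Sigma=\varnothing$ for some $0<\tau_0<\rho-h$.

Subdivide $c$, replace each simplex by the affine simplex with the same vertices, and apply a small generic translation. This moves points by less than $\tau_0$. The resulting chain $c'$ misses the $(d-j-1)$-skeleton of the dual grid. For small $\tau$, each of its points therefore has at most $j$ coordinates within $\tau$ of the dual grid.

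The map $\chi$ for the dual grid sends $c'$ into $\Sigma\cap A^{h+\tau_0}$, which misses $B$. This is again a contradiction. Lemma A.1 gives $\operatorname{vol}(E^t)\ge(2t)^j(2s)^{d-j}$, and $E^t\subset\{d_A\le s,\,d_B\le t\}$. ∎

**Proof of Theorem 3.2.** We work on the event of Lemma A.4.

By (4.1), $D_{L+\varepsilon}$ is credibly high and $D_{L-\varepsilon}^{\,c}$ is credibly low. By (3.1), their $\rho r$-neighbourhoods lie in $D_L$ and $D_L^{\,c}$ respectively, so they are disjoint. This proves the lower bound on $\hat\beta_k$.

Now let $(P,N)$ be any pair in the definition of $\hat\beta_k$. Suppose that $P$ crosses $D_L^{\,c}$ in degree $k$ at range $\rho r$. Lemma A.3 gives a pattern at level $L$ with $\mathsf A\subset P^{\gamma r}$ and $\mathsf B\subset(D_L^{\,c})^{\gamma r}$. This pattern is informative; in (R) we use $W\subset P^{2\rho r}\subset N^c\subset\Omega$. Credibility of $P$ gives $T>0$, while (4.1) and Lemma A.4 give $T\le0$. This is impossible.

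Suppose instead that $D_L$ crosses $N$ in degree $k+1$. Lemma A.3 gives a pattern at level $L-\varepsilon$ with $\mathsf A\subset(D_L)^{\gamma r}$ and $\mathsf B\subset N^{\gamma r}$. By (4.1), $f\ge F>L-\varepsilon$ on $W$. So $W\subset\Omega$ in (R), and the pattern is informative. Lemma A.4 gives $T>0$, which contradicts the credibility of $N$.

Lemma A.2 now yields $\beta_k(P\to N^c)\le\beta_k(D_L)$. ∎

**Proof of Theorem 3.3.** Write $x_*=nr^dI_k^*$, and fix a small $\eta>0$. Take $u_0,u_1$ from Lemma A.5 for a term attaining (3.2) and satisfying the hypothesis.

*The family of functions.* Fix a small cube $Q$, contained in $\Omega$ in model (R). Inside $Q$, choose $M\ge cr^{-d}$ points $z_i$, spaced by a large constant multiple of $r$. For $\xi\in\{0,1\}^M$, set
$$f_\xi(x)=L+\varepsilon\max_i u_{\xi_i}\big((x-z_i)/r\big).$$

In (R), take Gaussian noise of variance $\sigma^2$ and a design density equal to $p_{\min}$ on $Q$.

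In (D), replace $f_\xi$ by $\min(f_\xi,g)$, where $g\ge0$ is a fixed function with $\int g<1$ and $g\ge L+\varepsilon$ on $Q$. By Lemma A.5(3), the resulting mass does not depend on $\xi$. Complete it to $1$ with a low, wide bump outside the support of $g$. These changes involve only values below $L-\varepsilon$, so they affect neither regularity nor the three relevant level sets.

Each $f_\xi$ belongs to the class, and $\beta_k(D_L)$ equals $\sum\xi_i$ plus a constant. We give $\xi$ the uniform prior.

*Poissonization.* Replace $n$ by a Poisson number of observations with mean $n'=(1+\eta)n$. This number is smaller than $n$ with probability at most $e^{-c_\eta n}$. The observations near the different $z_i$ are now independent, and the others carry no information about $\xi$. By Lemma A.6,
$$\mathcal R_k\ge1-J(Mm/4)-e^{-c_\eta n},\tag{A.1}$$
where $m$ is the overlap of the two laws $\mathbb P_0,\mathbb P_1$ at one site.

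*The overlap.* For these Poisson laws,
$$\log\int d\mathbb P_1^\lambda\,d\mathbb P_0^{1-\lambda}=-n'r^d\Psi(\lambda).$$
Let $\lambda^*\in(0,1)$ maximize $\Psi$, and put $H=n'r^d\Psi(\lambda^*)$, so that $H\le(1+\eta)^2x_*$. Under the probability measure proportional to $d\mathbb P_1^{\lambda^*}d\mathbb P_0^{1-\lambda^*}$, the log-likelihood ratio $Z$ has mean zero and variance $-n'r^d\Psi''(\lambda^*)$.

This variance is at most $CH$. Indeed, in both models $-\Psi''(\lambda^*)$ and $\Psi(1/2)$ are comparable to $\int(f_1-f_0)^2$. In (D) this is because the values of $f_i$ lie in a fixed compact subset of $(0,\infty)$. In (R) it is because $\lambda^*=1/2$ and $|f_1-f_0|\le3\sigma$. Jensen's inequality, under the tilted measure, gives
$$m\ \ge\ e^{-H}\,\mathbb E\,e^{-|Z|}\ \ge\ e^{-H-\sqrt{CH}}\ \ge\ c\,e^{-(1+\eta)^3x_*}.$$

*Conclusion.* In case 1, we have $Mm\to\infty$ when $\eta$ is small. We may assume $n\to\infty$, because $\mathcal R_k$ is nonincreasing in $n$ and $r^dI_k^*\to0$. So (A.1) gives $\mathcal R_k\to1$.

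In case 2, $x_*=o(n)$, so the last term of (A.1) is negligible. Hence $\mathcal R_k\ge c\,r^{-d}e^{-(1+\eta)^3x_*}$ eventually. Theorem 3.2 gives $\mathcal R_k\le Cr^{-d}e^{-(1-\eta)x_*}$. Since $x_*\le(1+\delta^{-1})(x_*-\log r^{-d})$ and $\eta$ is arbitrary, the claim follows. ∎

**Proof of Corollary 3.4.** A function in the Hölder class is $(\omega,r)$-regular with $\omega(s)=s^\alpha$ and $r=(\varepsilon/\Lambda)^{1/\alpha}$. As $\varepsilon\to0$, a Taylor expansion of $\phi_\lambda$ and Dirichlet's integral give
$$I_j(\ell)\sim\frac{\varepsilon^2}{8v}\int\big(1-|x'|^\alpha-|x''|^\alpha\big)_+^2\,dx=\frac{\varepsilon^2E_j}{8v}.$$
Also $\log r^{-d}\sim\frac d{2\alpha+d}\log n$. Therefore $nr^dI_k^*/\log r^{-d}\to a^{2+d/\alpha}$, and Theorem 3.2 settles the case $a>1$.

For $a<1$, we check that the functions in the proof of Theorem 3.3 can be taken in the Hölder class. In (R) this follows from Lemma A.5(4), since maxima and minima preserve Hölder constants. In (D), take $g=(L'-\Lambda|x|^\alpha)_+$ with $L'>L$ and $\int g<1$, and let $Q$ be a small cube centred at the origin. Then choose the completing bump in the Hölder class. ∎

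### A.3. Proving the lemmas

**Proof of Lemma A.1.** Let $q=1+p/2s$. Let $\theta$ be uniform on $[0,p)^d$, and let $\nu_\theta(y)$ be the number of coordinates of $y$ on the corresponding grid. We prove that every upper semicontinuous $g\ge0$ with compact support satisfies
$$\int\sup_{|y-x|\le s}g(y)\,dx\ \ge\ (2s)^d\ \mathbb E\sup_y\,q^{\nu_\theta(y)}g(y).\tag{A.2}$$
For $g=\mathbf 1_E$, the right side is at least $(2s)^dq^i$, which is the lemma.

Let $d=1$. For a nonempty compact $Z\subset\mathbb R$, the length of $Z^s$ exceeds that of $Z$ by at least $2s$. Integrating this over the level sets of $g$ shows that the left side of (A.2) is at least $\int g+2s\max g$. On the other hand,
$$\sup_y q^{\nu_\theta(y)}g(y)\le\max g+(q-1)\sum_{l\in\mathbb Z}g(\theta+lp).$$
The expectation of the right side is $\max g+\frac1{2s}\int g$. This proves the case $d=1$.

For $d>1$, write $x=(x_1,\tilde x)$, and split $y$ and $\theta$ in the same way. Put
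$$g_{\tilde\theta}(y_1)=\sup_{\tilde y}q^{\nu_{\tilde\theta}(\tilde y)}g(y_1,\tilde y).$$
For fixed $x_1$, apply the inductive hypothesis to $\tilde y\mapsto\sup_{|y_1-x_1|\le s}g(y_1,\tilde y)$. It gives
$$\int\sup_{|y-x|\le s}g(y)\,d\tilde x\ \ge\ (2s)^{d-1}\,\mathbb E\sup_{|y_1-x_1|\le s}g_{\tilde\theta}(y_1).$$
Integrate in $x_1$, use Fubini's theorem, and apply the case $d=1$ to each $g_{\tilde\theta}$. All these functions are jointly upper semicontinuous in their variables, because $\nu_\theta(y)$ is and the suprema are over compact sets. ∎

**Proof of Lemma A.2.** Let $S=P^\rho\cap D$. By the first hypothesis, the map $H_k(P)\to H_k(P^\rho,S)$ is zero. By exactness, the image of $H_k(P)$ in $H_k(P^\rho)$ lies in the image of $H_k(S)$. Since $P^\rho\subset N^c$, we get $\beta_k(P\to N^c)\le\beta_k(S\to N^c)$.

Next, $S\subset D\setminus N^\rho$. Suppose a class of $H_k(S)$ dies in $D$. Its image in $H_k(D\setminus N^\rho)$ is then the boundary of an element of $H_{k+1}(D,D\setminus N^\rho)$. By the second hypothesis, that element vanishes in $H_{k+1}(D^\rho,D^\rho\setminus N)$. So the class dies in $D^\rho\setminus N\subset N^c$. Thus
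$$\beta_k(S\to N^c)\le\beta_k(S\to D)\le\beta_k(D).\qquad∎$$

**Proof of Lemma A.3.** By scaling, take $r=1$.

*An integral representation.* Let $0<\lambda<1$. Both $\phi_\lambda$ and its first derivatives vanish on the diagonal. For $u>v$ in $[\ell,\ell+\varepsilon]$, the function $-\partial_u\partial_v\phi_\lambda$ equals
$$\lambda(1-\lambda)u^{\lambda-1}v^{-\lambda}\ \ \text{in (D)},\qquad \frac{p_{\min}}{4\sigma^2}\Big(1-\frac{(u-v)^2}{4\sigma^2}\Big)e^{-(u-v)^2/8\sigma^2}\ \ \text{in (R)}.$$
It is positive, and the ratio of its maximum to its minimum is bounded by a constant $C_0$. Integrating twice, for $F,G$ with values in $[\ell,\ell+\varepsilon]$ we obtain
$$\int\phi_\lambda(F,G)=\int_{\mathcal T}\operatorname{vol}\{F\ge\ell+\varepsilon-\varepsilon y,\ G\le\ell+\varepsilon z\}\ \mu_\lambda(dy,dz).\tag{A.3}$$
Here $\mathcal T=\{y,z>0,\ y+z<1\}$, and $\mu_\lambda$ has a positive density that varies by a factor of at most $C_0$.

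Let $\psi(y)=\sup\{s:\omega(s)\le y\}$. For the pair defining $I_j(\ell)$, the volume in (A.3) is almost everywhere
$$V_j(y,z)=(2\psi(y))^{d-j}(2\psi(z))^j\,\mathbf 1\{y,z>\omega(0)\}.$$
Continuity of $\omega$ at $0$ gives $\psi(y)>0$ for $y>\omega(0)$. Since $\omega(0)<1/2$, it follows that $\int_{\mathcal T}V_j>0$.

*Choice of $\rho$ and $\gamma$.* Put $s(y)=\min\{\psi(y),\rho\}-4\gamma$. Define $\tilde V_j(y,z)=(2s(y))^{d-j}(2s(z))^j$ when $y,z>\omega(0)$ and $s(y),s(z)>0$, and $\tilde V_j=0$ otherwise. Then $\tilde V_j\le V_j$, and $\tilde V_j\to V_j$ in $L^1(\mathcal T)$ as $\rho\to1$ and $\gamma\to0$. Because of the bound $C_0$, we can fix $\rho$ and then $\gamma$ so that
$$\int\tilde V_j\,d\mu_\lambda\ge(1-\eta)\int V_j\,d\mu_\lambda$$
for all $j,\lambda,\ell,\varepsilon$. Decreasing $\gamma$, we also arrange that $\omega(4\gamma)+\omega(\rho+5\gamma)<1$.

*The pattern.* Let $A$ be given by Theorem 2.3 with $\delta=\gamma$. Pick $a_0\in A$, and let $R$ be a large integer. Put $A'=A\cap\{a_0\}^R$ and $B'=B\cap\{a_0\}^{R+2}$. Let $\mathsf A$ and $\mathsf B$ be the sets of lattice points in $(A')^\gamma$ and $(B')^\gamma$. They form a pattern with $K=2R+6$, and
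$$F\ge\ell+\varepsilon-\varepsilon\omega(d_{A'}+3\gamma),\qquad G\le\ell+\varepsilon\omega(d_{B'}+3\gamma).$$
Moreover, $d_{B'}=d_B$ wherever $d_{A'}<1$ and $d_B<1$.

If $A'=A$, apply Theorem 2.3 with radii $s(y)$ and $s(z)$. It shows that the volume in (A.3) is at least $\tilde V_j(y,z)$, and we are done.

Otherwise, since $A$ is connected, $A'$ contains points at distances $1,2,\dots,R$ from $a_0$. The cubes of radius $\gamma$ around them are disjoint. On these cubes, $d_{A'}\le\gamma$ and $d_{B'}\le\rho+2\gamma$. So the volume in (A.3) is at least $R(2\gamma)^d$ on the part of $\mathcal T$ where $y\ge\omega(4\gamma)$ and $z\ge\omega(\rho+5\gamma)$, and this part has positive area. Since $V_j\le2^d$, a large enough constant $R$ gives $\operatorname{Ch}(F,G)\ge I_j(\ell)$. ∎

**Proof of Lemma A.4.** Up to lattice translation, the number of patterns is bounded in terms of $d$, $K$ and $\gamma$. Fix one shape and one level. It suffices to bound the sum of the error probabilities over its informative translates by $Cr^{-d}e^{-n\mathrm{Ch}}$, where $\mathrm{Ch}=\operatorname{Ch}(F,G)$.

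*Model (R).* If $f\le G$ on $W$, the sub-Gaussian assumption gives
$$\mathbb P(T>0)\le\mathbb E\,e^{T/2\sigma^2}\le\Big(1-p_{\min}\int_W\big(1-e^{-(F-G)^2/8\sigma^2}\big)\Big)^n\le e^{-n\mathrm{Ch}}.$$
If $f\ge F$ on $W$, the same bound holds for $\mathbb P(T\le0)$. At most $1/(p_{\min}(\gamma r)^d)$ translates of $W$ lie in $\Omega$.

*Model (D).* Let $\lambda\in(0,1)$ attain the maximum defining $\mathrm{Ch}$, and put $m_0=\int_W(F-G)$. If $f\ge F$ on $W$, then
$$\mathbb P(T\le0)\le\mathbb E\,e^{-(1-\lambda)T}\le\exp\Big(n\int_Wf\big((G/F)^{1-\lambda}-1\big)+n(1-\lambda)m_0\Big)\le e^{-n\mathrm{Ch}}.$$
Each cell of such a window has mass at least $(L-\varepsilon_0)(\gamma r)^d$. So there are at most $1/((L-\varepsilon_0)(\gamma r)^d)$ such translates.

Infinitely many translates may satisfy $f\le G$, so these need a summable bound. Let
$$g=\big((F/G)^\lambda-1\big)\mathbf 1_W,\qquad z=\int fg,\qquad z_0=\int Gg .$$
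Then $z\le z_0=\lambda m_0-\mathrm{Ch}$. Apply Markov's inequality to the nonnegative variable $e^{\lambda(T+nm_0)}-1$, and use the convexity of the exponential:
$$\mathbb P(T>0)\le\frac{e^{nz}-1}{e^{n\lambda m_0}-1}\le\frac z{z_0}\cdot\frac{e^{nz_0}-1}{e^{n\lambda m_0}-1}\le\frac z{z_0}\,e^{-n\mathrm{Ch}}.$$
Since $g$ is constant on cells, its lattice translates sum to the constant $(\gamma r)^{-d}\int g$. Also $\int f=1$ and $z_0\ge(L-\varepsilon_0)\int g$. Hence the ratios $z/z_0$ sum to at most $1/((L-\varepsilon_0)(\gamma r)^d)$. ∎

**Proof of Lemma A.5.** Call $u$ *admissible* if $L+\varepsilon u$ is $(\omega,1)$-regular. Admissibility is preserved by finite maxima and minima, and by precomposition with $1$-Lipschitz maps.

*Two functions of one variable.* Let $w(t)=\omega(t)$ for $t>0$, and $w(t)=0$ for $t\le0$. For $b\ge4$ and $0<\zeta<c_0$, define
$$U(t)=1-w(t)-w(t-b)-c_0\,w(t-2b),$$
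$$V(t)=(1-\zeta)\,w(t-\zeta)+\zeta\big(1-w(\zeta-t)-w(b-t)\big).$$
The superlevel sets of $U$ at $1,0,-1$ are $\{t\le0\}$, $\{t\le b\}$ and $\{t\le2b\}$. The function $V$ takes values in $[-\zeta,1]$. Its superlevel sets at $0$ and $1$ are $\{t\ge\zeta\}$ and $\{t\ge b\}$.

Within distance less than $1$ of any of these endpoints, the function differs from its value at the endpoint by at most $\omega$ of the distance. Hence $U$, $V$ and $V-1$ are admissible.

If $\omega(s)=s^\alpha$, take $(b-2)^\alpha\ge3$. The terms of $U$ vary on intervals at least $b-2$ apart, so $U$ is $\alpha$-Hölder with constant $1$. The same holds for the bracket in $V$, and hence for $V$, which is a convex combination.

Let $\Delta=[-10b,10b]^{k+1}\times\{0\}\subset\mathbb R^d$, and let $S$ be its boundary $k$-sphere.

*Cutting a cycle: $(j,\ell)=(k,L)$.* Let $B=\{x_1=\dots=x_k=0,\ x_{k+1}\ge0\}$, and put
$$u_1=U(d_S),\qquad u_0=\min\{u_1,V(d_B)\}.$$
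The superlevel sets of $u_1$ at $1,0,-1$ are $S$, $S^b$ and $S^{2b}$, and the inclusions between them are homotopy equivalences. The set $\{u_0\ge0\}=S^b\cap\{d_B\ge\zeta\}$ is a thickened sphere with a hole, so it is contractible. (For $k=0$, it is one of two cubes.) The set $\{u_0\ge1\}$ is nonempty. This proves (1) and (2).

The two functions differ only where $d_B<b$ and $d_S<b+1$. Write $x'=(x_1,\dots,x_k)$ and $x''=(x_{k+1}-10b,x_{k+2},\dots,x_d)$. In that region $u_1=U(|x''|)$ and $V(d_B)=V(|x'|)$.

*Filling a cycle: $(j,\ell)=(k+1,L-\varepsilon)$.* Write $x'=(x_1,\dots,x_{k+1})$, let $x''$ be the remaining coordinates, and put
$$u_0=\max\{U(d_S),\,U(b+d_\Delta)\},$$
$$u_1=\max\big\{U(d_S),\ \min\{U(b+d_\Delta),\,V(|x'|)-1\}\big\}.$$
Both functions have superlevel set $S$ at level $1$. The set $\{u_0\ge0\}=S^b\cup\Delta$ is contractible. The set $\{u_1\ge0\}=S^b\cup(\Delta\cap\{|x'|\ge b\})$ deformation retracts to $S$. Finally, $\{u_1\ge-1\}\subset\{x'\ne0\}$, and the inclusion $S\subset\{x'\ne0\}$ is a homotopy equivalence. This proves (1) and (2).

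The two functions differ only where $|x'|<b$ and $|x''|<b+1$. Where they differ, they equal $U(b+|x''|)$ and $V(|x'|)-1$.

*The information.* In both cases the functions are ordered, and they differ only on a bounded set that does not depend on $\zeta$. As $\zeta\to0$, $V(|x'|)\to w(|x'|)$ almost everywhere. The hypothesis on $\omega(0)$ or $j$ gives $w(|x'|)=\omega(|x'|)$ and $w(|x''|)=\omega(|x''|)$ almost everywhere.

The map $(u,u')\mapsto\varepsilon^{-2}\phi_\lambda(L+\varepsilon u,L+\varepsilon u')$ is Lipschitz on $[-1-c_0,1]^2$, uniformly in $\lambda$ and $\varepsilon$. By dominated convergence,
$$\max_\lambda\Psi=I_j(\ell)+o(\varepsilon^2)\qquad\text{as }\zeta\to0,$$
uniformly in $\varepsilon$. By (A.3), $I_j(\ell)\ge c\varepsilon^2$.

It remains to equalize the integrals. Add to the smaller function a bump of height at most $\zeta$ and integral $\|u_1-u_0\|_1$, supported where both functions equal $-1-c_0$. In the Hölder case, take the bump Hölder with constant $1$. The new function is the maximum of the old one and a function lying below $-1$, so (1), (2) and (4) are unaffected. The bump adds at most $C\zeta\varepsilon^2$ to $\Psi$. Taking $\zeta$ small gives (3). ∎

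**Proof of Lemma A.6.** Given the data, the bits are independent, with posterior probabilities $\pi_i$. Put $v_i=\pi_i(1-\pi_i)$. The posterior characteristic function of $\xi_i$ has modulus
$$\sqrt{1-2v_i(1-\cos t)}\le1-v_i(1-\cos t).$$
By Fourier inversion, every posterior atom of $\sum\xi_i$ is at most
$$\frac1{2\pi}\int_{-\pi}^\pi\prod_i\big(1-v_i(1-\cos t)\big)\,dt .$$
The $v_i$ are independent, and
$$\mathbb E v_i=\frac12\int\frac{d\mathbb P_0\,d\mathbb P_1}{d\mathbb P_0+d\mathbb P_1}\ge\frac m4 .$$
Taking expectations and using $1-y\le e^{-y}$ completes the proof. ∎
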